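\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\def\KK{\mathbb{K}}\def\PP{\mathbb{P}}\def\ZZ{\mathbb{Z}}\def\HH{\mathbb{H}}
\def\Pc{\mathcal{P}}\def\Zc{\mathcal{Z}}\def\Bc{\mathcal{B}}\def\Wc{\mathcal{W}}
\def\Ic{\mathcal{I}}\def\Oc{\mathcal{O}}\def\Kc{\mathcal{K}}\def\Vc{\mathcal{V}}
\def\Lc{\mathcal{L}}\def\Hc{\mathcal{H}}\def\mm{\mathfrak{m}}\def\Mt{\mathtt{M}}
\DeclareMathOperator{\Sym}{Sym}\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Proj}{Proj}\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\indeg}{indeg}\DeclareMathOperator{\rank}{rank}
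\DeclareMathOperator{\coker}{coker}\DeclareMathOperator{\pr}{pr}

\title{Implicitizing rational hypersurfaces in every degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bus\'e and Chardin implicitize a rational hypersurface with finitely many almost complete intersection base points by the determinant of the degree $\nu$ part of an approximation complex. This requires $\nu$ to reach a threshold, which is known to be sharp. We remove the threshold. Gluing this complex to the dual of a second one, by means of an explicit Morley form, gives the same determinant for every integer $\nu$. For an arbitrary base locus, the maximal nonzero minors of the middle matrix remain multiples of the implicit equation. We deduce a duality for the torsion of the symmetric algebra, which answers a question of Bus\'e, Chardin and Jouanolou, and a formula with only two determinants in any dimension. We also show that one determinant suffices when the base points are simple.
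\end{abstract}

\section{Introduction}

Let $\phi:\PP^{n-1}\dashrightarrow\PP^n$ be a generically finite rational map, given by forms $f_0,\dots,f_n$ of degree $d$. To implicitize $\phi$ is to find the equation $H$ of its closed image, preferably in the form of a small matrix. Two families of methods produce such matrices. The first one uses resultants. Base points make the resultant vanish identically, although multiples of $H$ can still be extracted from Bezoutian matrices \cite{BEM}. The second one uses the syzygies of the $f_i$. It started with the moving surfaces of \cite{SC} (see also \cite{CGZ,BCD}), and Bus\'e and Jouanolou \cite{BJ} related it to the approximation complex $\Zc_\bullet$ of \cite{HSV}.

Write $I=(f_0,\dots,f_n)$, let $\Pc$ be the base scheme and $I_\Pc$ its saturated ideal. Suppose that $\Pc$ is finite and locally defined by $n$ equations. The main theorem of Bus\'e and Chardin \cite[\S4]{BC} says that $\Zc_\bullet$ is acyclic and that, for
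\[
\nu\geq\nu_0:=(n-1)(d-1)-\indeg(I_\Pc),
\]
one has $H^0_\mm(\Sym(I))_{[\nu]}=0$ and $\det(\Zc_\bullet)_{[\nu]}=H^{\deg(\phi)}G$. This form has degree $d^{n-1}-\deg\Pc$, and $G$ is constant exactly when $\Pc$ is locally a complete intersection. Bus\'e, Chardin and Jouanolou \cite{BCJ} proved that $G$ splits into linear forms over the algebraic closure, and that the determinant formula fails for every $\nu<\nu_0$. One-dimensional base loci are studied in \cite{Ch}.

Several works go below $\nu_0$ by using nonlinear syzygies. Bus\'e, Chardin and Simis \cite{BCS} reach a second threshold depending on $I$. Without base points it equals $\mathrm{reg}(I)-d$ and is at least $\lfloor (n-1)(d-1)/2\rfloor$. Chen and Wang \cite{CW} use quadratic syzygies with coefficients in an ideal, in degree at least $(n-2)d-n+1$, and handle arbitrary isolated base points of surfaces without extraneous factor. Cid-Ruiz, Polini and Ulrich \cite{CPU} describe $H^0_\mm(\Sym(I))$ in all degrees by a duality. For a finite nonempty base locus, their hypotheses force $I$ to be saturated and $\Pc$ to be locally a complete intersection.

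In this paper we construct, for \emph{every} $\nu\in\ZZ$, an explicit complex $\Wc^\nu_\bullet$ whose determinant is $H^{\deg(\phi)}G$, under the hypotheses of \cite{BC} alone (Theorem \ref{main}). It is $(\Zc_\bullet)_{[\nu]}$ when $\nu\geq\nu_0$. Its matrices are linear except for one quadratic block, and they involve syzygies of degrees $\nu$ and $(n-1)d-n-\nu$. Thus degree at most $(n-1)(d-1)/2$ always suffices. The middle matrix needs fewer hypotheses. It gives $H^{\deg(\phi)}$ times an explicit local factor for any finite base locus, and a nonzero multiple of $H^{\deg(\phi)}$ for any base locus. In the last case we obtain divisibility only, and the extra factor can depend on $\nu$ (Remark \ref{curve}).

The same theorem computes $H^0_\mm(\Sym(I))$ in all degrees. It follows that the vanishing bound $\nu_0$ is sharp for birational maps onto nonlinear hypersurfaces, but not in general, contrary to an expectation stated in \cite{BCJ}. Finally we shorten the complex. In any dimension, $H^{\deg(\phi)}G$ is a quotient of two determinants of size at most $(n-1)d^{n-1}$ (Theorem \ref{short}). For simple base points in arbitrary position, $H^{\deg(\phi)}$ is a single determinant with entries of degree at most $n-1$ (Theorem \ref{simple}).

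The idea of gluing a complex to a dual complex by a Morley form comes from the theory of resultants. It is due to Jouanolou \cite{J1} and was developed by D'Andrea and Dickenstein \cite{DD}. Our contribution is to find the second complex and the gluing map in the presence of base points.

Section \ref{surf} gives the construction and details the case of surfaces. Section \ref{hyp} contains the main theorem and its proof, and Section \ref{two} the shorter formulas. Throughout, $\KK$ is an arbitrary field, $n\geq3$, and equalities between implicit equations hold up to $\KK^\times$.

\section{Implicitization of rational parametric surfaces}\label{surf}

\subsection{The method}

The construction is the same in all dimensions, so we give it for any $n$ and then set $n=3$.

Let $A=\KK[X_1,\dots,X_n]$, $\mm=(X_1,\dots,X_n)$ and $S=\KK[T_0,\dots,T_n]$, and let $\Ic$ be the ideal sheaf of $\Pc$. Put $K_i=\bigwedge^iA^{n+1}$. We denote by $u$ the Koszul differential of $f_0,\dots,f_n$, by $Z_i$, $B_i$, $H_i$ its cycles, boundaries and homology, and by $v$ the Koszul differential of $T_0,\dots,T_n$ on $K_\bullet\otimes_\KK S$. The index $[\nu]$ selects the elements whose \emph{coefficients} have degree $\nu$ in $X$. The modules $\Zc_i=Z_i\otimes_\KK S(-i)$, with the differential $v$, form the approximation complex, and
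\[
M:=H_0(\Zc_\bullet)=\Sym_A(I).
\]
For $\nu\in\ZZ$ we always write
\[
\nu':=(n-1)d-n-\nu .
\]
Note that $\nu\geq\nu_0$ means $\nu'<\indeg(I_\Pc)$.

Take new variables $Y_1,\dots,Y_n$ and forms $f_{ij}(X,Y)$ of degree $d-1$ such that $f_i(X)-f_i(Y)=\sum_jf_{ij}(X_j-Y_j)$. Set
\[
\nabla=\sum_{i=0}^n\Delta_iT_i:=\det\big(T_i,\ f_{i1},\dots,f_{in}\big)_{0\leq i\leq n},
\qquad \Delta=(\Delta_0,\dots,\Delta_n).
\]
The $\Delta_i\in\KK[X,Y]=A\otimes A$ have degree $n(d-1)=(\nu+d)+\nu'$. For $\lambda$ in the graded dual $A^*$, we write $\lambda_X=\lambda\otimes1$ and $\lambda_Y=1\otimes\lambda$ for the two maps $A\otimes A\to A$. We have $\sum_i\Delta_i(f_i(X)-f_i(Y))=0$. Hence $\lambda_X(\Delta)$ and $\lambda_Y(\Delta)$ are syzygies whenever $\lambda$ vanishes on $I$. Define
\[
\bar B_0=I_\Pc,\qquad \bar B_1=B_1+\{\lambda_X(\Delta):\lambda\in(A/I)^*\},\qquad \bar B_i=B_i\quad(i\geq2).
\]
By Lemma \ref{B} below, $\bar B_1\subset I_\Pc K_1$. So the modules $\Bc_i=\bar B_i\otimes_\KK S(-i)$ form a subcomplex of $\Zc_\bullet$, and we put
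\[
N:=H_0(\Bc_\bullet).
\]

To glue the two complexes, choose a graded $\KK$-linear map $s:A\to K_1$ with $us(a)=a$ for $a\in I$, and a graded $\KK$-linear projection $\pr:A\to I_\Pc$. On $I$, the map $vs$ replaces $\sum a_if_i$ by $\sum a_iT_i$. Let
\[
\Theta_\nu\in A_\nu\otimes(I_\Pc)_{\nu'}\otimes S_2
\quad\text{be the component of bidegree $(\nu,\nu')$ of}\quad (vs\otimes\pr)(\nabla).
\]
With $-^\vee=\Hom_S(-,S(-2))$, it is a map $(\Bc_0)_{[\nu']}^\vee\to(\Zc_0)_{[\nu]}$. We define $\Wc^\nu_\bullet$ as the mapping cone
\[
\cdots\to\Zc_3\to\Zc_2\to\Zc_1\oplus\Bc_0^\vee\xrightarrow{\ \Mt_\nu\ }\Zc_0\oplus\Bc_1^\vee\to\Bc_2^\vee\to\cdots,
\qquad
\Mt_\nu=\begin{pmatrix}v&\Theta_\nu\\0&{}^tv\end{pmatrix}.
\]
Here the $\Zc_i$ are taken in degree $[\nu]$, the $\Bc_i$ in degree $[\nu']$, and the target of $\Mt_\nu$ has homological degree $0$. For $\nu\geq\nu_0$ all the $(\Bc_i)_{[\nu']}$ vanish.

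A \emph{maximal nonzero minor} of a matrix is a nonzero minor whose size is the rank of the matrix. Let $D_\nu$ be the gcd of the maximal nonzero minors of $\Mt_\nu$.

When $\Pc$ is finite (possibly empty), we need two more definitions. The first one is the superabundance
\[
\sigma(j)=\deg\Pc-\dim(A/I_\Pc)_j,
\]
a nonincreasing function of $j$. For the second one, reduce the syzygies modulo $\Ic^{n-2}$. This gives a finite matrix of linear forms which presents the $S$-module $\Sym_{\Oc/\Ic^{n-2}}(\Ic/\Ic^{n-1})$. We denote by $G$ the gcd of its maximal nonzero minors, with $G=1$ if the rank is zero. By Theorem \ref{main}, this extends the factor $G$ of the introduction.

\begin{theorem}\label{surfthm}
Let $n=3$ and suppose that $\gcd(f_0,\dots,f_3)=1$.
\begin{itemize}
\item For every integer $\nu$, one has $D_\nu=H^{\deg(\phi)}G$.
\item If $\Pc$ is locally defined by three equations, this form is the determinant of
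\[
0\to(\Zc_2)_{[d-2]}\to(\Zc_1)_{[d-2]}\oplus(\Bc_0)^\vee_{[d-1]}\xrightarrow{\ \Mt_{d-2}\ }(\Zc_0)_{[d-2]}\oplus(\Bc_1)^\vee_{[d-1]}\to0 .
\]
The first module has rank $\sigma(d-1)$. In particular $\Mt_{d-2}$ is square if and only if $\Pc$ imposes independent conditions on curves of degree $d-1$.
\end{itemize}
\end{theorem}

\begin{proof}
Apply Theorem \ref{main} and \eqref{H2}, noting that $(B_i)_{[j]}=0$ for $j<d$.
\end{proof}

So the degree $d-2$, which the complex $\Zc_\bullet$ reaches only when $\indeg(I_\Pc)=d$, is always available.

\subsection{The algorithm}

\noindent{\sc Algorithm} (implicitization of a rational surface in degree $d-2$).

\noindent{\bf Input:} Four ternary forms of degree $d$ which parameterize a surface, with a finite base scheme locally defined by three equations.

\noindent{\bf Output:} The form $H^{\deg(\phi)}G$, as a determinant or as a quotient of two determinants.

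\begin{enumerate}
\item Compute the component of bidegree $(2d-2,d-1)$ of $\Delta$.
\item From the matrix of $u:A_{d-2}^4\to A_{2d-2}$, compute its kernel $(Z_1)_{[d-2]}$, its left kernel $(A/I)^*_{2d-2}$, and a map $s$.
\item Compute $(\bar B_1)_{[d-1]}$ as the span of the $\lambda_X(\Delta)$, for $\lambda\in(A/I)^*_{2d-2}$.
\item Solve the linear system $\lambda_Y(\Delta)\in B_1$ for $\lambda\in A_{d-1}^*$. By Lemma \ref{B}, the common kernel of the solutions is $(I_\Pc)_{d-1}$.
\item Form $\Theta_{d-2}$ and $\Mt_{d-2}$. If this matrix is square, return its determinant.
\item Otherwise choose a maximal nonzero minor of $\Mt_{d-2}$. Return its quotient by the minor of the preceding map whose rows correspond to the unused columns.
\end{enumerate}

Every step is linear algebra, and no saturation has to be computed beforehand.

\subsection{Examples}

We write $X=(a,b,c)$ and $Y=(a',b',c')$.

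\subsubsection{A double cover of a cone}
Let $f=(a^2,b^2,c^2,ab)$. There is no base point and $\nu_0=2$. Up to sign, we may take
\[
\nabla=(c+c')\big((a+a')(b+b')T_3-b(b+b')T_0-a'(a+a')T_1\big).
\]
Its component of bidegree $(2,1)$ is $(abT_3-b^2T_0)c'+ac(b'T_3-a'T_1)+bc(a'T_3-b'T_0)$. The first term gives $\Theta_0$ and the other two give a basis of $(\bar B_1)_{[1]}$. Hence
\[
\Mt_0=\begin{pmatrix}0&0&T_3^2-T_0T_1\\-T_1&T_3&0\\T_3&-T_0&0\end{pmatrix},
\qquad \det\Mt_0=-(T_3^2-T_0T_1)^2 .
\]

\subsubsection{A cubic with an unsaturated base ideal}
Let $e=b(a+c)$ and $f=(ac^2,be,ae,ce)$, an example from \cite{BCD}. Here $I_\Pc=(e,ac^2)$ and $\nu_0=2$, and the matrix of \cite{BC} has size $6\times9$. Take $\nu=1$. Then $(I_\Pc)_2=\KK e$ and $(\bar B_1)_{[2]}=0$. For suitable choices $\Theta_1=((a+c)T_0T_1-cT_2T_3)\otimes e$, so that
\[
\Mt_1=\begin{pmatrix}T_1&T_3&0&T_0T_1\\-T_2&0&T_3&0\\0&-T_2&-T_1&T_0T_1-T_2T_3\end{pmatrix}.
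\]
The preceding map is the column ${}^t(T_3,-T_1,T_2,0)$. The minor omitting the third column, divided by $T_2$, is $H=T_0T_1T_2+T_0T_1T_3-T_2T_3^2$.

\section{Implicitization of rational parametric hypersurfaces}\label{hyp}

We return to an arbitrary $n\geq3$. Besides the theorem recalled in the introduction, we use the description of the Koszul homology in \cite[\S4]{BC}. If $\Pc$ is finite, then $H_2$ is zero or a shift of the canonical module of $A/I$, and local duality gives
\begin{equation}\label{H2}
H_i=0\ \ (i>2),\qquad H^0_\mm(H_2)=0,\qquad\dim(H_2)_{[\nu]}=\sigma(\nu').
\end{equation}
The results we quote from \cite{BC} descend from an infinite extension of $\KK$, so they hold over any field.

Our first lemma is a form of Jouanolou's duality \cite{J1,J2}. We include a proof because we need it for complexes, with no assumption on the forms.

\begin{lemma}\label{morley}
Let $R$ be a Noetherian ring, $A_R=R[X]$, and $A_R^*$ its graded $R$-dual. Let $g$ be a sequence of $r$ forms of degree $d$ in $A_R$, with homogeneous decompositions $g_i(X)-g_i(Y)=\sum_jg_{ij}(X_j-Y_j)$. The canonical map $\mathbf R\Gamma_\mm K_\bullet(g;A_R)\to K_\bullet(g;A_R)$ is represented, compatibly with the $A_R$-module structures on homology, by a graded $R$-linear map of complexes
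\[
\beta:K_{n+\bullet}(g;A_R^*)\to K_\bullet(g;A_R).
\]
On $K_r(g;A_R^*)=A_R^*$, one has $\beta(\lambda)=\pm\lambda_Y(\det(g_{ij}))$ if $r=n$, and $\beta(\lambda)=\pm\lambda_Y(\Delta)$ if $R=\KK$ and $g=f$.
\end{lemma}

\begin{proof}
Let $X$ act on the first factor of $A_R\otimes_RA_R^*$ and $Y$ on the second. The complex $L=K_\bullet(X-Y;A_R\otimes A_R^*)$, with basis $\varepsilon_1,\dots,\varepsilon_n$, is a free $A_R$-resolution of the $\mm$-torsion module $A_R^*$. Define a map of complexes $\rho:L_{n+\bullet}\to A_R$ by $a\otimes\lambda\mapsto\lambda(1)a$ on $L_n$.

Modulo $\mm$, the complex $L$ becomes the graded dual of $K_\bullet(Y;R[Y])$, and $\rho$ becomes a quasi-isomorphism. So the Koszul complex of $X$ on the cone of $\rho$ is exact, and $\mathbf R\Gamma_\mm$ kills this cone. Therefore $\rho$ represents $\mathbf R\Gamma_\mm A_R\to A_R$, and $\rho\otimes K_\bullet(g;A_R)$ represents the map in the statement.

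Let $e_i$ be the basis of $K_1(g;A_R)$. In $L\otimes K_\bullet(g;A_R)$, the element $e_i'=e_i-\sum_jg_{ij}\varepsilon_j$ has boundary $g_i(Y)$. Hence
\[
\iota:\lambda\,e_{i_1}\wedge\dots\wedge e_{i_k}\mapsto(1\otimes\lambda)\,e'_{i_1}\wedge\dots\wedge e'_{i_k}
\]
is an $R$-linear map of complexes $K_\bullet(g;A_R^*)\to L\otimes K_\bullet(g;A_R)$. It is a section of the augmentation, which is an $A_R$-linear quasi-isomorphism. Set $\beta=(\rho\otimes1)\iota$. This map applies $\lambda_Y$ to the coefficient of $\varepsilon_1\wedge\dots\wedge\varepsilon_n$, which gives the two formulas.
\end{proof}

Exchanging $X$ and $Y$ in the $g_{ij}$ gives another decomposition. So the lemma also holds with $\lambda_X$ in place of $\lambda_Y$.

\begin{lemma}\label{B}
\begin{enumerate}
\item[\rm(1)] If $\lambda\in(A/I_\Pc)^*$, then $\lambda_Y(\Delta)\in B_1$. Moreover $\bar B_1$ is an $A$-submodule of $Z_1\cap I_\Pc K_1$.
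\item[\rm(2)] Suppose that $\Pc$ is finite. Then $\bar B_i/B_i=H^0_\mm(H_i)$ for all $i$. Any $\lambda\in(A/I)^*$ with $\lambda_Y(\Delta)\in B_1$ vanishes on $I_\Pc$.
\item[\rm(3)] If $\Pc$ is finite and locally defined by $n$ equations, then $\Bc_\bullet$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{morley}, $H_1(\mathbf R\Gamma_\mm K_\bullet)=H_{n+1}(f;A^*)=(A/I)^*$, and the canonical $A$-linear map $b:(A/I)^*\to H_1$ sends $\lambda$ to the class of $\pm\lambda_Y(\Delta)$. The same holds with $\lambda_X$, so $\bar B_1$ is a submodule of $Z_1$.

(1) Some form $\ell$ of positive degree is a nonzerodivisor on $A/I_\Pc$. It acts surjectively on $(A/I_\Pc)^*$. So $b$ maps this module into $\bigcap_j\ell^jH_1=0$. Now let $\lambda\in(A/I_\Pc)^*$ and $\mu\in(A/I)^*$. Then $\lambda(\mu_X(\Delta_i))=\mu(\lambda_Y(\Delta_i))=0$, because $\lambda_Y(\Delta_i)\in I$. Hence $\mu_X(\Delta_i)\in I_\Pc$.

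(2) Since the $H_i$ have dimension at most one, the hypercohomology spectral sequence gives an exact sequence
\[
0\to H^1_\mm(H_2)\to(A/I)^*\xrightarrow{\ b\ }H^0_\mm(H_1)\to0 .
\]
Its version with $\lambda_X$ proves the first claim for $i=1$. The case $i=0$ is the definition of $I_\Pc$, and the case $i\geq2$ is \eqref{H2}. A form $\ell$ of positive degree which vanishes at no point of $\Pc$ acts surjectively on $H^1_\mm(H_2)$. So an element of $\ker b$ is divisible in $(A/I)^*$ by every power of $\ell$, and therefore vanishes on $I_\Pc$.

(3) Let $\Bc'_\bullet\subset\Bc_\bullet$ be the subcomplex formed by the $B_i$. The exact sequences $0\to Z_i\to K_i\to B_{i-1}\to0$, together with the acyclicity of $(K_\bullet\otimes S,v)$, give $H_i(\Bc'_\bullet)\simeq H_i(\Zc_\bullet)=0$ for $i\geq1$. By (2), $\Bc_\bullet/\Bc'_\bullet$ is $\mm$-torsion and lies in homological degrees $0$ and $1$. Thus $H_i(\Bc_\bullet)=0$ for $i\geq2$, and $H_1(\Bc_\bullet)$ is $\mm$-torsion.

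We have $\mathrm{depth}\,\bar B_i\geq i$ for $i\geq1$. Indeed $\bar B_1\subset K_1$, and for $i\geq2$ the modules $K_{n+1},\dots,K_{i+1}$ form a resolution of $B_i$ of length $n-i$. The module $\coker(\Bc_2\to\Bc_1)$ is resolved by $\Bc_{\geq1}$, so it has no $\mm$-torsion. It contains $H_1(\Bc_\bullet)$, which is therefore zero.
\end{proof}

The next lemma allows us to compare block matrices such as $\Mt_\nu$. We call two modules \emph{equivalent} if they become isomorphic after adding free modules of finite rank.

\begin{lemma}\label{glue}
Let $R$ be a Noetherian local ring. Let $a:F_1\to F_0$ and $a':F_1'\to F_0'$ be finite free presentations of $U$ and $U'$, and let $\theta\in F_0\otimes F_0'$. Up to equivalence, the cokernel of
\[
\begin{pmatrix}a&\theta\\0&{}^ta'\end{pmatrix}:F_1\oplus F_0'^*\to F_0\oplus F_1'^*
\]
depends only on $U$, $U'$ and the class of $\theta$ in $U\otimes U'$. Denote it by $C(U,U',\theta)$. If $F$ is free with basis $(e_j)$ and $y_j\in U'$, then
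\begin{enumerate}
\item[\rm(1)] $C(U\oplus F,\,U',\,\theta+\sum e_j\otimes y_j)$ is equivalent to $C(U,\,U'/\sum Ry_j,\,\theta)$;
\item[\rm(2)] $C(U,\,U'\oplus F,\,\theta)$ is equivalent to $C(U,U',\theta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The module in question is $\coker(F_0'^*\to U\oplus F_1'^*)$, so it does not depend on $a$. Changing $\theta$ by the image of an element of $U\otimes F_1'=\Hom(F_1'^*,U)$ amounts to an automorphism of $U\oplus F_1'^*$. The presentation $a'$ is the direct sum of a minimal one, an identity $R^k\to R^k$, and a map $R^l\to0$. By the previous remark we may suppose that $\theta$ has no component along $R^k$. The last two summands then contribute only a free module. In (1), both sides are given by the same matrix. In (2), the matrices differ by zero columns.
\end{proof}

We now localize on the target. Let $q$ be any point of the scheme $\PP^n$ and $R=\Oc_{\PP^n,q}$. An index $R$ denotes base change to $\Spec R$. For a graded $S$-module, this means taking the stalk at $q$ of the associated sheaf. After renumbering, we may assume that $T_0$ does not vanish at $q$. We set $T_0=1$ and
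\[
g_i=f_i-T_if_0\quad(1\leq i\leq n),\qquad Q=A_R/(g).
\]
With $g_{ij}=f_{ij}-T_if_{0j}$, row operations give $\det(g_{ij})=\nabla$.

The map $v:A_R^{n+1}\to A_R$ is onto, and $u$ maps its kernel onto $(g)$. Hence $u(z)\mapsto v(z)$ defines an isomorphism
\begin{equation}\label{IJ}
(IA_R/(g))_{\nu+d}\simeq (M_{[\nu]})_R ,
\end{equation}
which we treat as an identification. Let $\Kc$ be the Koszul complex of sheaves defined by $g$ on $\PP^{n-1}_R$, and put $\HH^i=\HH^i(\PP^{n-1}_R,\Kc(\nu+d))$.

\begin{lemma}\label{local}
\begin{enumerate}
\item[\rm(1)] The module $(\coker\Mt_\nu)_R$ is equivalent to a module $C\supset\HH^0$ such that $C/\HH^0$ is torsion-free. If $\HH^i=0$ for all $i>0$, then $C/\HH^0$ is free.
\item[\rm(2)] The image of the map $\nabla:\Hom_R(Q_{\nu'},R)\to Q_{\nu+d}$, $\lambda\mapsto\lambda_Y(\nabla)$, is the kernel of $Q_{\nu+d}\to\HH^0$.
\item[\rm(3)] The preimage of $(M_{[\nu]})_R$ under this map is $(N_{[\nu']}^\vee)_R\oplus\big((A/I_\Pc)_{\nu'}^*\otimes R\big)$. On it, $\nabla$ acts as $(\Theta_\nu,0)$.
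\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{morley}, the cone of $\beta$ in degree $\nu+d$ is a bounded complex of finite free $R$-modules computing the $\HH^i$. Its homology sequence gives (2). Up to signs, its map from homological degree $1$ to degree $0$ is
\[
\begin{pmatrix}g&\nabla\\0&{}^tg\end{pmatrix}:(A_R)_\nu^n\oplus(A_R)_{\nu'}^*\to(A_R)_{\nu+d}\oplus\big((A_R)^n_{\nu'-d}\big)^* .
\]
Let $C=C(Q_{\nu+d},Q_{\nu'},\nabla)$ be its cokernel. Then $C/\HH^0$ embeds in the next free module. It is free if the rest of the complex is exact.

It remains to compare $C$ with $\coker\Mt_\nu$. The projection $us:A\to I$ gives $Q_{\nu+d}=(M_{[\nu]})_R\oplus F$ with $F$ free. The components of $\nabla$ along $F$ are the $\lambda_X(\nabla)=v(\lambda_X(\Delta))$, for $\lambda$ in a basis of $(A/I)^*_{\nu+d}$. Since $v(B_1)A_R=(g)$, the quotient of $Q_{\nu'}$ by these elements is
\[
U'=(A_R/v(\bar B_1)A_R)_{\nu'}=(N_{[\nu']})_R\oplus F',\qquad F'=(\ker\pr)_{\nu'}\otimes R .
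\]
So $\Hom_R(U',R)$ is the preimage considered in (3). By Lemma \ref{glue}(1), $C$ is equivalent to $C((M_{[\nu]})_R,U',(us\otimes1)\nabla)$.

The components of $(us\otimes1)\nabla$ along $F'$ are the $us(\lambda_Y(\nabla))$ with $\lambda\in(A/I_\Pc)^*_{\nu'}$. They lie in $(g)$ by Lemma \ref{B}(1), so they vanish in $Q$. What remains is $(us\otimes\pr)\nabla$, which \eqref{IJ} identifies with $\Theta_\nu$. This proves (3), and Lemma \ref{glue}(2) completes the proof of (1).
\end{proof}

Let $\Gamma\subset\Vc\subset\PP^{n-1}\times\PP^n$ be the closure of the graph of $\phi$ and the subscheme defined by $\Sym_A(I)$. Let $\pi:\Vc\to\PP^n$ be the projection and $\Hc=\pi(\Gamma)$. We can now state the main result.

\begin{theorem}\label{main}
Let $\phi$ be generically finite and let $\nu$ be any integer.
\begin{enumerate}
\item[\rm(1)] For any base locus, $H^{\deg(\phi)}$ divides $D_\nu$.
\item[\rm(2)] If $\Pc$ is finite, then $D_\nu=H^{\deg(\phi)}G$. At every point $q$ such that $\pi^{-1}(q)$ is finite, the cokernel of $\Mt_\nu$ is equivalent to $(\pi_*\Oc_\Vc)_q$.
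\item[\rm(3)] If $\Pc$ is finite and locally defined by $n$ equations, then $\Theta_\nu$ induces an isomorphism
\[
\Hom_S(N_{[\nu']},S(-2))\xrightarrow{\ \sim\ }H^0_\mm(\Sym_A(I))_{[\nu]} .
\]
Moreover $\Wc^\nu_\bullet$ is generically exact, and $\det\Wc^\nu_\bullet=H^{\deg(\phi)}G$.
\end{enumerate}
\end{theorem}

For $\nu\geq\nu_0$ we have $N_{[\nu']}=0$, and (3) reduces to the vanishing and the determinant formula of \cite{BC}. Under the hypothesis of (3), part (2) shows that the rank of $\Mt_\nu$ drops at $q$ by exactly the length of $\pi^{-1}(q)$, when this fiber is finite. For syzygy matrices of large degree, this property is studied in \cite{BBC}.

\begin{proof}
We begin with three remarks.

First, at a zero of $g$ outside $\Pc_R$ the form $f_0$ does not vanish, and the $g_i/f_0=f_i/f_0-T_i$ are a regular sequence defining the graph. So, outside $\Pc_R$, the complex $\Kc$ resolves $\Oc_{\Gamma_R}$ and $\Vc_R=\Gamma_R$.

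Second, $\Gamma$ is the blow-up of $\Pc$. Its exceptional divisor $E$ has dimension at most $n-2$. If $q$ has codimension one, then $\pi(E)$ misses $\Spec R$, so $\Gamma_R$ and $\Pc_R$ are disjoint. In this case $H^0(\Oc_{\Gamma_R})$ is zero unless $q$ is the generic point of $\Hc$. At that point it is the function field of $\Gamma$, of length $\deg(\phi)$ over $R$.

Third, if $q$ has codimension one, the order of $D_\nu$ at $q$ is the length of the torsion of $(\coker\Mt_\nu)_R$. By Lemma \ref{local}(1), it is the length of the torsion of $\HH^0$.

\smallskip
(1) Let $q$ be the generic point of $\Hc$. The complements of $\Pc_R$ and of $\Gamma_R$ cover $\PP^{n-1}_R$, and $\Kc$ is exact on their intersection. By the Mayer--Vietoris sequence, $H^0(\Oc_{\Gamma_R}(\nu+d))$ is a direct summand of $\HH^0$. It is a torsion module of length $\deg(\phi)$.

\smallskip
(2) Suppose that $\pi^{-1}(q)$ is finite. The homology of $\Kc$ is supported on $\Vc_R\cup\Pc_R$, which is finite over $R$, so it has no higher cohomology. Hence $\HH^i=0$ for $i>0$ and $\HH^0=H^0(\widetilde Q(\nu+d))$. By \eqref{IJ} there is an exact sequence
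\[
0\to H^0(\Oc_{\Vc_R}(\nu))\to\HH^0\to H^0(\Oc_\Pc(\nu+d))\otimes_\KK R\to0 .
\]
The last term is free. The first one is isomorphic to $(\pi_*\Oc_\Vc)_q$, because $\Vc_R$ is semilocal. With Lemma \ref{local}(1), this proves the second assertion.

This assertion applies to every $q$ of codimension one. For such a point $\Vc_R=\Gamma_R\sqcup\Vc'$, with $\Vc'$ supported on $\Pc_R$. We claim that $\Ic^{n-2}$ annihilates $\Oc_{\Vc'}$.

Let $\Oc$ be the local ring of $\PP^{n-1}_R$ at a point of $\Pc_R$. On the blow-up of $\Ic\Oc$, the $g_i$ are sections of the tautological line bundle. They have no common zero on the exceptional divisor, because $\pi(E)$ misses $\Spec R$. So $(g)\Oc$ is a reduction of $\Ic\Oc$. Its analytic spread is at most $n-1$, since $\dim E\leq n-2$. By the Brian\c con--Skoda theorem of Lipman and Sathaye \cite[\S13.3]{HS}, an ideal $J$ of analytic spread at most $l$ in a regular local ring contains the integral closure of $J^l$. Hence $\Ic^{n-1}\Oc\subset(g)\Oc$, and the claim follows from \eqref{IJ}.

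Therefore $H^0(\Oc_{\Vc'})=\Sym_{\Oc/\Ic^{n-2}}(\Ic/\Ic^{n-1})_R$. The length of its torsion is the order of $G$ at $q$. Adding the contribution of $\Gamma_R$, we see that $D_\nu$ and $H^{\deg(\phi)}G$ have the same order at $q$.

\smallskip
(3) Let $q$ be arbitrary. The homology of $\Kc$ in positive degrees is supported on the affine scheme $\Pc_R$. So we still have $\HH^0=H^0(\widetilde Q(\nu+d))$. By Lemma \ref{local}(2), the image of $\nabla$ is $H^0_\mm(Q)_{\nu+d}$. By Lemma \ref{local}(3), the image of $\Theta_\nu:N_{[\nu']}^\vee\to M_{[\nu]}$ then coincides with $H^0_\mm(M)_{[\nu]}$ at every point of $\PP^n$.

Now let $q$ be the generic point of $\PP^n$, so that $R$ is a field. Since $\Pc$ is locally defined by $n$ equations, the fiber of $\Vc$ over each base point is a proper linear subspace of $\PP^n$. So $\Vc_R$ is empty. Thus $M_R$ is $\mm$-torsion, and $H^0_\mm(Q)=I_\Pc A_R/(g)$. Exchanging $X$ and $Y$ in the previous paragraph shows that the transpose of $\nabla$ has image $H^0_\mm(Q)_{\nu'}$. Hence $\ker\nabla=(A/I_\Pc)^*_{\nu'}\otimes R$. By Lemma \ref{local}(3), $\Theta_\nu:N_{[\nu']}^\vee\to M_{[\nu]}$ is generically bijective. Its source is torsion-free, so it is injective.

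The $S$-module $M_{[\nu]}$ has the free resolution $(\Zc_\bullet)_{[\nu]}$, of length at most $n$, so it has positive depth. For large $j$, the product of $\mm^j$ and the image of $\Theta_\nu$ vanishes at every point of $\PP^n$, and is therefore zero. So $\Theta_\nu$ embeds $N_{[\nu']}^\vee$ in $H^0_\mm(M)_{[\nu]}$, with a cokernel of finite length. The source has depth at least $2$, being a dual, and the target has positive depth. This forces the cokernel to vanish, and proves the isomorphism.

Finally, $\Zc_\bullet$ and $\Bc_\bullet$ are acyclic. So $H_i(\Wc^\nu_\bullet)=0$ and $H_{-i}(\Wc^\nu_\bullet)=\Ext^{i+1}_S(N_{[\nu']},S(-2))$ for $i\geq1$, and there is an exact sequence
\begin{equation}\label{cone}
0\to N_{[\nu']}^\vee\xrightarrow{\ \Theta_\nu\ }M_{[\nu]}\to H_0(\Wc^\nu_\bullet)\to\Ext^1_S(N_{[\nu']},S(-2))\to0 .
\end{equation}
Hence $H_0(\Wc^\nu_\bullet)$ is a torsion module, and the other homology modules have codimension at least two. The order of the determinant of a generically exact complex at a prime of height one is the alternating sum of the lengths of its homology \cite[Appendix A]{GKZ}. Since $H_0(\Wc^\nu_\bullet)$ is the torsion submodule of $\coker\Mt_\nu$, we get $\det\Wc^\nu_\bullet=D_\nu$.
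\end{proof}

\begin{remark}\label{curve}
If $\Pc$ is not finite, $D_\nu$ may depend on $\nu$, even when $\Pc$ is smooth. Take $n=3$ and $f=c\cdot(a^2,b^2,c^2,ab+bc+ca)$, so that $\Pc$ is the line $c=0$. For large $\nu$, $\Mt_\nu$ is the syzygy matrix of the four quadrics, and $D_\nu=H^{\deg(\phi)}$.

Let now $\nu=0$ and let $q$ be the generic point of the plane $T_2=0$. The homology of $\Kc$ is supported on $\Pc_R$, so $H^1(H_1(\Kc)(3))$ embeds in $\HH^0$. The sheaf $H_1(\Kc)(3)$ is the kernel of the surjection
\[
(b^2-T_1a^2,\ -T_2a^2,\ ab-T_3a^2):\Oc_{\Pc_R}^3\to\Oc_{\Pc_R}(2).
\]
Its first cohomology module is $R/(T_2)$. Hence $T_2$ divides $D_0$.
\end{remark}

Bus\'e, Chardin and Jouanolou expect that $\Sym_A(I)_{[\nu_0-1]}$ is not a torsion $S$-module unless $I$ is generated by $n$ elements \cite[\S1]{BCJ}. This would mean that $\nu_0$ is also the sharp bound for the vanishing of $H^0_\mm(\Sym_A(I))$. The duality allows us to decide.

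\begin{corollary}\label{sharp}
Suppose that $\Pc$ is finite and locally defined by $n$ equations. The following are equivalent:
\begin{enumerate}
\item[\rm(1)] $H^0_\mm(\Sym_A(I))_{[\nu]}=0$;
\item[\rm(2)] $\Sym_A(I)_{[\nu]}$ is a torsion $S$-module;
\item[\rm(3)] $N_{[\nu']}$ is a torsion $S$-module.
\end{enumerate}
When they hold, $\det(\Zc_\bullet)_{[\nu]}\cdot\det(\Bc_\bullet)_{[\nu']}=H^{\deg(\phi)}G$. If $\deg H\geq2$, they fail whenever $\deg(\phi)-1\leq\nu<\nu_0$.
\end{corollary}

\begin{proof}
The module $H^0_\mm(M)_{[\nu]}\simeq N_{[\nu']}^\vee$ is torsion-free, and it has the same rank as $M_{[\nu]}$ and $N_{[\nu']}$. This gives the equivalences. The product formula follows from \eqref{cone}.

Suppose that the conditions hold, with $\deg H\geq2$ and $\deg(\phi)-1\leq\nu<\nu_0$. At the generic point of $\Hc$, the module $M_{[\nu]}$ maps onto the $\KK(\Hc)$-span of the polynomials of degree at most $\nu$ in the $X_i/X_1$. These spans increase strictly until they fill $\KK(\Gamma)$. So $H^{\deg(\phi)}$ divides $\det(\Zc_\bullet)_{[\nu]}$. The module $N_{[\nu']}$ maps onto $(I_\Pc)_{\nu'}\cdot\KK[f_0,\dots,f_n]\neq0$, whose annihilator is $(H)$. So $H$ divides $\det(\Bc_\bullet)_{[\nu']}$. Then $H$ divides $G$. This is impossible, since $H$ is absolutely irreducible and $G$ splits into linear forms over $\overline\KK$.
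\end{proof}

So the expectation is correct for birational maps onto nonlinear hypersurfaces. In general it fails, by an arbitrarily large margin.

\begin{example}
Let $\KK$ have characteristic zero, $n=4$, $r\geq2$ and $d=2r$. Put $x_i=X_i^r$, $h=(X_1+X_2+X_3+X_4)^{2r}$ and
\[
f=(x_1x_3,\ x_1x_4,\ x_2x_3,\ x_2x_4,\ h).
\]
The map $\phi$ is generically finite onto the quadric $H=T_0T_3-T_1T_2$, and $I$ needs five generators. Let $\Lambda=A/(x_1,\dots,x_4)$. Multiply the exact sequence
\[
0\to A/(f_0,\dots,f_3)\to A/(x_1,x_2)\oplus A/(x_3,x_4)\to\Lambda\to0
\]
by $h$ and apply the snake lemma. We find $I_\Pc=(x_1,x_2,h)\cap(x_3,x_4,h)$, so $\Pc$ is a finite local complete intersection. We also find $(I_\Pc/I)_{j+d}\simeq(0:_\Lambda h)_j$. By Stanley's theorem \cite{St}, multiplication by $(X_1+\dots+X_4)^{4r-4-2j}$ is injective on $\Lambda_j$ for $j\leq2r-2$. So $h$ is injective on $\Lambda_j$ for $j\leq r-2$. Thus $I_\Pc$ and $I$ agree up to degree $3r-2$, and $\nu_0=4r-3$.

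The syzygy $(f_3,-f_2,0,0,0)$ lies in $B_1$ after multiplication by any $x_i$, so it belongs to $\bar B_1$. In $N$ we therefore have $Hf_i=T_i(T_0f_3-T_1f_2)=0$ for all $i$. Hence $N_{[\nu']}$ is torsion for $\nu'\leq3r-2$. By Corollary \ref{sharp}, $\Sym_A(I)_{[\nu]}$ is torsion and $H^0_\mm(\Sym_A(I))_{[\nu]}=0$ for all
\[
\nu\geq3r-2=\nu_0-(r-1).
\]
\end{example}

\section{Implicitization by one or two determinants}\label{two}

The determinant of $(\Zc_\bullet)_{[\nu_0]}$ is an alternating product of up to $n$ determinants. The first one has size $\dim A_{\nu_0}$, which for large $d$ exceeds $d^{n-1}$ by a factor exponential in $n$. Both the length and the size can be reduced, at the price of entries of higher degree.

\begin{theorem}\label{short}
Suppose that $\Pc$ is finite and locally defined by $n$ equations, and let $D=H^{\deg(\phi)}G$.
\begin{enumerate}
\item[\rm(1)] $D$ is a quotient of two determinants, each of size at most $(n-1)d^{n-1}$, with entries of degree at most $n-1$.
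\item[\rm(2)] If $\Pc$ imposes independent conditions on forms of degree $\lfloor n(d-1)/2\rfloor$, then $D$ is a single determinant, of size at most $\deg D$, with entries of degree at most $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\nu$, and extend $M_{[\nu]}$ and $N_{[\nu']}$ to negative degrees in $T$:
\[
\widehat M=\bigoplus_{j\geq1}A_{\nu-jd}\ \oplus\ M_{[\nu]},\qquad
\widehat N=\bigoplus_{j\geq1}A_{\nu'-jd}\ \oplus\ N_{[\nu']}.
\]
The $j$-th new summand has degree $-j$, and $T_i$ acts on it as multiplication by $f_i$. These actions commute, because the relations $f_iT_k=f_kT_i$ hold in $M$ and in $N$.

For a graded $S$-module $L$, the space $\Tor_i^S(L,\KK)_{i+t}$ is the homology of
\[
\textstyle\bigwedge^{i+1}S_1\otimes L_{t-1}\to\bigwedge^iS_1\otimes L_t\to\bigwedge^{i-1}S_1\otimes L_{t+1}.
\]
Take $L=\widehat M$. For $t<0$ we get $(H_i)_{[\nu+td]}$. For $t>0$ we get zero, since $M_{[\nu]}$ has the linear resolution $(\Zc_\bullet)_{[\nu]}$. For $t=0$, this resolution shows that the cycles have dimension $\dim(Z_i)_{[\nu]}$, and the boundaries are $(B_i)_{[\nu]}$. By Lemma \ref{B}, the same computation applies to $\widehat N$, with $\bar B_i$ in place of $Z_i$ for $t=0$. So the minimal free resolutions of $\widehat M$ and $\widehat N$ have terms
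\[
F_i=\bigoplus_{j\geq0}(H_i)_{[\nu-jd]}\otimes S(j-i),\qquad
F_i'=H^0_\mm(H_i)_{[\nu']}\otimes S(-i)\ \oplus\ \bigoplus_{j\geq1}(H_i)_{[\nu'-jd]}\otimes S(j-i).
\]
By \eqref{H2}, they have length at most two, and
\[
\rank F_2=\sum_{j\geq0}\sigma(\nu'+jd),\qquad\rank F_2'=\sum_{j\geq1}\sigma(\nu+jd).
\]

Lift the class of $\Theta_\nu$ in $\widehat M\otimes_S\widehat N$ to an element $\theta$ of degree $2$ in $F_0\otimes F_0'$. The cone of $\theta$ is a complex
\begin{equation}\label{four}
0\to F_2\to F_1\oplus F_0'^\vee\to F_0\oplus F_1'^\vee\to F_2'^\vee\to0 .
\end{equation}
The quotients $\widehat M/M_{[\nu]}$ and $\widehat N/N_{[\nu']}$ have finite length. So, away from the irrelevant ideal, the homology of \eqref{four} is described by \eqref{cone} and the formulas preceding it. Hence \eqref{four} is generically exact, with determinant $D$. All nonzero entries of its matrices have positive degree.

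(1) Take $\nu=\nu_0$. Then $\nu'<\indeg(I_\Pc)\leq d$, so $\widehat N=0$. Thus $D$ is the quotient of two minors, of sizes $\rank F_0$ and $\rank F_2$. As $\nu_0<(n-1)d$, only the indices $0\leq j\leq n-2$ occur in the $F_i$. This bounds the degrees of the entries. After a field extension, $I$ contains a regular sequence of $n-1$ forms of degree $d$. So $\dim(A/I)_k$ and $\sigma(k)$ are at most $d^{n-1}$ for all $k$, which bounds the sizes.

(2) Take $\nu'=\lfloor n(d-1)/2\rfloor$. Then $\nu+d\geq\nu'$, so $F_2=F_2'=0$ and \eqref{four} is a square matrix. Its entries have no constant term, so its size is at most $\deg D$. The entries of the diagonal blocks have degree at most $1+\nu'/d\leq n$. Those of $\theta$ have degree at most $2+\lfloor(\nu+\nu')/d\rfloor\leq n$.
\end{proof}

For simple base points, no condition on their position is needed. The idea is to choose the degree separately at each base point, and to use the Cayley--Bacharach theorem to pass from $\nu$ to $\nu'$. The last step, from a Cohen--Macaulay module to a square matrix, is classical (see \cite{Be}).

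\begin{theorem}\label{simple}
Suppose that $\KK$ is algebraically closed and that $\Pc$ is finite and reduced. Then $H^{\deg(\phi)}$ is the determinant of a square matrix whose nonzero entries are forms of degrees between $1$ and $n-1$.
\end{theorem}

\begin{proof}
Put $m=n-1$ and $j_t=(t+1)d-1$ for $t\in\ZZ$. Choose an increasing sequence of subsets $\Pc_t\subset\Pc$, such that $\Pc_t$ is maximal among the subsets imposing independent conditions in degree $j_t$. Then $\Pc_t=\emptyset$ for $t<0$ and $\Pc_t=\Pc$ for large $t$. Let $w_p$ be the least $t$ with $p\in\Pc_t$.

\emph{Step 1: the set $\Pc\setminus\Pc_t$ imposes independent conditions in degree $j_t'=md-n-j_t$.}
Let $\Sigma$ be cut out by $m$ general linear combinations of the $f_i$. It is finite, contains $\Pc$, and is reduced at the points of $\Pc$. Let $\Sigma''=\Pc\setminus\Pc_t$ and let $\Sigma'$ be its residual in $\Sigma$. By the Cayley--Bacharach theorem \cite[Theorem CB7]{EGH}, the superabundance of $\Sigma''$ in degree $md-n-j$ equals $\dim(I_{\Sigma'}/I_\Sigma)_j$. (This also holds for $j<0$ and for $j>md-n$, because $\Sigma$ imposes independent conditions in degrees above $md-n$.) A form of degree $j_t$ which vanishes on $\Sigma'$ vanishes on $\Pc_t$. By maximality it vanishes on $\Pc$, hence on $\Sigma$. So the superabundance is zero.

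\emph{Step 2: multiple points.}
Write $x^+=\max(x,0)$. We claim that for every $t$ the evaluation maps
\[
A_{j_t}\to\bigoplus_{p\in\Pc}\Oc_p/\mm_p^{(t+1-w_p)^+},\qquad
A_{j_t'}\to\bigoplus_{p\in\Pc}\Oc_p/\mm_p^{(w_p-t)^+}
\]
are onto. For the first one we use induction on $t$, the target being zero for $t<0$. The $f_i$ generate each $\mm_p$. By induction, the image of $\sum f_iA_{j_{t-1}}$ is then the sum of the maximal ideals of the summands. The quotient by this sum is $\bigoplus_{p\in\Pc_t}\KK$, and $A_{j_t}$ maps onto it. For the second map we argue in the same way by descending induction, using Step 1.

\emph{Step 3: a line bundle without intermediate cohomology.}
The graph $\Gamma$ is the blow-up of $\PP^m$ at $\Pc$. Let $h$ be the pull-back of a hyperplane, let $E_p$ be the exceptional divisors, and set
\[
\Lc_t=\Oc_\Gamma\Big(j_th-\sum_pb_pE_p\Big),\qquad b_p=t+1-w_p .
\]
Then $\Lc_t=\Lc_0\otimes\pi^*\Oc(t)$. We use the following standard fact: for $b>-m$, the sheaf $\Oc_\Gamma(-bE_p)$ has direct image $\mm_p^{b^+}$ on $\PP^m$ and no higher direct images.

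Let $E^+=\sum b_p^+E_p$ and $E^-=\sum(-b_p)^+E_p$. These divisors are disjoint, so there is an exact sequence
\[
0\to\Lc_t\to\Oc_\Gamma(j_th+E^-)\to\Oc_{E^+}\to0 .
\]
The last sheaf has no higher cohomology, and its sections are the target of the first map of Step 2. Hence $H^i(\Lc_t)\simeq H^i(\Oc_\Gamma(j_th+E^-))$ for $i>0$.

The canonical class of $\Gamma$ is $-nh+(m-1)\sum E_p$. Moreover $-n-j_t=j'_{t+m}$ and $((-b_p)^+-m+1)^+=(w_p-t-m)^+$. By Serre duality, for $i>0$ the space $H^i(\Lc_t)$ is dual to
\[
H^{m-i}\Big(\PP^m,\ \Big(\prod_p\mm_p^{(w_p-t-m)^+}\Big)(j'_{t+m})\Big).
\]
For $0<i<m$ this is zero, by the second map of Step 2. For $i=m$ it is zero when $t\geq-1$, since then $j'_{t+m}<0$.

\emph{Step 4: the matrix.}
Taking $t$ large shows that $R^i\pi_*\Lc_0=0$ for $i>0$. So $\pi_*\Lc_0(t)$ has the same cohomology as $\Lc_t$. The $S$-module $L=\bigoplus_tH^0(\Lc_t)$ vanishes in negative degrees and is finitely generated. By Step 3 it is Cohen--Macaulay of dimension $n$, and its regularity is at most $m-1$. Its minimal resolution over $S$ is therefore a square matrix, whose nonzero entries have degrees between $1$ and $m$. The support of $L$ is $\Hc$, and its length at the generic point is $\deg(\phi)$. So the determinant is $H^{\deg(\phi)}$.
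\end{proof}

\begin{remark}
In Theorem \ref{simple}, ``reduced'' cannot be weakened to ``locally a complete intersection''. Let $n=3$, $d\geq5$ and
\[
f=(-a^d-bc^{d-1},\ ab^{d-1},\ b^d,\ cb^{d-1}).
\]
The base scheme is the complete intersection defined by $f_0$ and $b^{d-1}$. The map is birational onto the surface $H=T_1^d+T_2(T_3^{d-1}+T_0T_2^{d-2})$.

The ring $S/(H)$ becomes a localized polynomial ring after inverting $T_2$. It is regular at $(T_1,T_2)$, the only minimal prime of $T_2$. So it is normal, and its divisor classes are represented by the ideals $(T_1^k,T_2)$ with $0\leq k<d$. The cokernel of a square matrix with determinant $H$ is a reflexive module of rank one over this ring, so it needs at most two generators. If the entries have no constant term, the matrix has size at most $2$. Some entry then has degree at least $d/2>2$.
\end{remark}

\end{document}
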